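\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assume}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathsf T}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Large Deviation Principles for the Rank of Discrete Random Matrices}
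\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n\times n$ matrix of independent uniform signs. We prove that $X$ has corank at least $k$ with probability $2^{-kn+o(n^2)}$, uniformly in $k$. This gives the sharp exponent whenever $k$ is proportional to $n$, a regime in which earlier work gave the bound $e^{-ckn}$ for some constant $c>0$. As corollaries, the normalized rank satisfies a large deviation principle at speed $n^2$, and there are $2^{rn+o(n^2)}$ zero-one matrices of order $n$ and real rank at most $r$. The results extend to rectangular matrices, to every finitely supported entry distribution, and to matrices that are only close to having low rank. The main tool is a Gaussian approximation for bilinear forms: after a change of measure of arbitrarily small entropy per coordinate, the centered inner product of any two independent random vectors in the cube is asymptotically normal.
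\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

The probability that a discrete random matrix has deficient rank is a basic quantity in random matrix theory. Computing it is also an enumeration problem, since it amounts to counting sign matrices, or zero-one matrices, by their rank over the reals. Let $X$ be an $n\times n$ matrix of independent uniform signs. Its first $k+1$ columns coincide with probability $2^{-kn}$, and then $\rank X\le n-k$. One expects that no other mechanism produces corank $k$ with substantially larger probability.

The case $k=1$ has received the most attention. Koml\'os \cite{Kom} showed that a random zero-one matrix is singular with vanishing probability, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} proved an exponential bound for $X$. After improvements in \cite{TV,BVW}, Tikhomirov \cite{Tik} obtained the sharp rate $(1/2+o(1))^n$. General finitely supported entries were treated by Jain, Sah and Sawhney \cite{JSS1}.

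Less is known for larger corank. For fixed $k$ and Bernoulli entries, the sharp exponential rate was found in \cite{JSS2}. Rudelson \cite{Rud} proved that $\P(\rank X\le n-k)\le e^{-ckn}$ for $k\le c\sqrt n$. Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} extended this inequality to all $k$. Their result has the right order in the exponent, but does not determine the constant. There is also an elementary estimate. A matrix of rank $r$ is determined by $r$ suitable rows and $r$ suitable columns, which gives the bound $2^{-k^2+O(n)}$. For $k=\lfloor\gamma n\rfloor$ with $0<\gamma<1$, these results leave open whether the probability is $2^{-(\gamma+o(1))n^2}$. To our knowledge, this was not known for any such $\gamma$.

We prove it for every $\gamma$ (Theorem \ref{t:sign}). We deduce a large deviation principle (LDP) for the rank and an asymptotic count of low-rank matrices (Corollaries \ref{c:ldp} and \ref{c:count}). These statements are special cases of Theorem \ref{t:main}, which allows rectangular matrices and any finitely supported entry distribution, and which controls small singular values as well as vanishing ones.

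\subsection{Proof Techniques}

Part of our argument resembles the idea that Lopatto, Ramanan and Xie \cite{LRX}, building on Comets and Dembo \cite{CD}, used for random projections of growing dimension. On an exponential scale, data of subexponential complexity can be fixed at no cost. Once finitely many large components have been split off, the remainder acts as a Gaussian, and only its Euclidean size matters. In \cite{LRX} this is applied to linear forms in a vector built from independent coordinates. We work with bilinear forms in vectors whose coordinates are arbitrarily dependent.

Bilinear forms arise as follows. If $X$ has rank $r$ and $B$ is an invertible $r\times r$ submatrix, then each entry outside the rows and columns of $B$ equals $x^\T B^{-1}y$. Here $x$ and $y$ are the parts of its row and column that border $B$. The form $x^\T B^{-1}y$ must therefore take the values $\pm1$. We show that, for this reason, a new row and a new column together carry about $r$ bits of entropy rather than $2r$. This saving is exactly the gap between $2^{-k^2}$ and $2^{-kn}$. A bound of this kind is known when \emph{all} pairs from two families have binary scalar products \cite{KW}. In our problem only a small positive fraction of pairs can be assumed to do so. For the standard inner product on the cube, such a robust bound was proved by Rao and Yehudayoff \cite{RY}, but we need it for a general matrix.

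There are two obstacles. The first is that $B^{-1}$ can have singular values on many different scales. We replace it by a regularized inverse, and choose $B$ at random with a determinantal weight. This is a variant of volume sampling \cite{DRVW,ZO}.

The second and main obstacle is that conditioning on low rank destroys the independence of the coordinates of $x$ and $y$. We show that every law on the cube can be tilted, at entropy cost $\eps n$, into one that satisfies a Hanson--Wright inequality. Entropy-efficient control of covariances appears in work of Eldan \cite{Eld}. We then prove that bilinear forms in such vectors are asymptotically Gaussian. (For log-concave vectors, a central limit theorem for inner products was studied in \cite{JLV}.) A splitting like the one described above enters here, applied to tensors: each is a bounded sum of product terms plus a remainder with no large singular value. A similar decomposition of Gaussian polynomials was used in \cite{DS}. Since a Gaussian can concentrate near a finite set only if its variance is small, the covariances of $x$ and $y$ must be nearly orthogonal with respect to the form. This bounds their total entropy.

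\subsection{Definitions}

We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_{\op}$ for the operator norm. The singular values of $X$ are $s_1(X)\ge s_2(X)\ge\cdots$, and $X_{IJ}$ is the submatrix with rows in $I$ and columns in $J$. Rank is taken over $\R$, and logarithms are natural. The mean and covariance of a probability measure $\nu$ are $\m_\nu$ and $\Sigma_\nu$. For a random vector $a$, we write $\Sigma_a$ for its covariance.

Relative entropy is denoted by $D(\cdot\|\cdot)$, Shannon entropy by $H$, and mutual information by $\mathrm I$. We use their chain rules, Fano's inequality, and two further standard facts (see \cite{CT,DZ}). The first is the Gibbs variational formula
\begin{equation}\label{e:gibbs}
\log\int e^f\,d\alpha=\sup_\nu\Big\{\int f\,d\nu-D(\nu\|\alpha)\Big\}.
\end{equation}
On a finite set, the unique maximizer is $\nu_*\propto e^f\alpha$, and the expression in braces falls short of its maximum by exactly $D(\nu\|\nu_*)$. The second is that
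\begin{equation}\label{e:entineq}
\pi(E)\le \frac{D(\pi\|\pi')+\log 2}{\log(1/\delta)}\qquad\text{whenever }\pi'(E)\le\delta<1 .
\end{equation}

\begin{defn}
Random variables $Z_n\in[0,1]$ satisfy an LDP with speed $n^2$ and rate function $\mathcal I$ if, for every Borel set $E\subset[0,1]$, all limit points of $n^{-2}\log\P(Z_n\in E)$ lie between $-\inf_{E^\circ}\mathcal I$ and $-\inf_{\overline E}\mathcal I$.
\end{defn}

\subsection{Main Result: A Specific Setting}

The following results are proved in Section \ref{s:main}.

\begin{thm}\label{t:sign}
Let $X$ be an $n\times n$ matrix of independent uniform signs. As $n\to\infty$, uniformly in $1\le k\le n-1$,
\[
\P(\rank X\le n-k)=2^{-kn+o(n^2)}.
\]
In particular, this probability is $(1/2+o(1))^{kn}$ whenever $k/n$ is bounded away from zero.
\end{thm}

\begin{cor}\label{c:ldp}
For $X$ as in Theorem \ref{t:sign}, the variables $n^{-1}\rank X$ satisfy an LDP with speed $n^2$ and rate function $\mathcal I(\rho)=(1-\rho)\log2$.
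\end{cor}

\begin{cor}\label{c:count}
Let $\A\subset\R$ be a finite set with at least two elements.
\begin{enumerate}
\item Uniformly in $1\le r\le n$, the number of matrices in $\A^{n\times n}$ of rank at most $r$ is $|\A|^{rn+o(n^2)}$.
\item For every $\eps>0$ there is $\eta>0$ such that, for large $n$ and all $r\ge1$, at most $|\A|^{rn+\eps n^2}$ matrices $X\in\A^{n\times n}$ satisfy $\|X-Y\|\le\eta n$ for some real matrix $Y$ of rank at most $r$.
\end{enumerate}
\end{cor}

\subsection*{Outline}
Section \ref{s:tech} states the general theorem and the two bounds that imply it. The upper bound is proved in Section \ref{s:upper}, assuming four lemmas listed in Section \ref{s:prelim}. Section \ref{s:lower} gives the lower bound, and Section \ref{s:main} derives the results above. The four lemmas are proved in Section \ref{s:proofs}. Appendix \ref{s:app} contains a determinant identity.

\subsection{Open Problems}
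\begin{enumerate}
\item \emph{Intermediate corank.} Theorem \ref{t:sign} gives no useful bound for a general sequence $k=o(n)$. Does the estimate $(1/2+o(1))^{kn}$ hold for all $k$?
\item \emph{Symmetric matrices.} What is the rate function for the rank of a random symmetric sign matrix?
\item \emph{Conditional structure.} Given that its corank is at least $\gamma n$, does a sign matrix typically have about $\gamma n$ rows, or about $\gamma n$ columns, that nearly repeat others up to sign?
\end{enumerate}

\section{Main Technical Results}\label{s:tech}

We work under the following assumptions.

\begin{assume}\label{a:1}
The entries of $X$ are independent with a common law $\mu$. The support $\A$ of $\mu$ is a finite subset of $[-1,1]$ with at least two elements.
\end{assume}

\begin{assume}\label{a:2}
The matrix $X$ is $n\times d$, and $r$ is an integer with $1\le r<d\le n$.
\end{assume}

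The restriction to $[-1,1]$ is only a normalization. We set
\[
p=\max_{z\in\A}\mu(\{z\}),\qquad \ell=\log(1/p),\qquad h=\min\{|z-z'|:z,z'\in\A,\ z\ne z'\}.
\]
The next two propositions are proved in Sections \ref{s:upper} and \ref{s:lower}.

\begin{prop}\label{p:upper}
For every $\eps>0$ there exist $\eta>0$ and $n_0$, depending only on $\eps$ and $\mu$, such that under Assumptions \ref{a:1} and \ref{a:2}, for $n\ge n_0$,
\[
\P\big(s_{r+1}(X)\le\eta\sqrt n\big)\le\exp\big(-\ell n(d-r)+\eps n^2\big).
\]
\end{prop}

\begin{prop}\label{p:lower}
Under Assumptions \ref{a:1} and \ref{a:2}, $\P(\rank X\le r)\ge\exp(-\ell n(d-r+1))$.
\end{prop}

\begin{thm}\label{t:main}
Fix $\mu$ as in Assumption \ref{a:1}, and let $\eta_n\ge0$ tend to zero. Uniformly over $d$ and $r$ satisfying Assumption \ref{a:2},
\[
\P\big(s_{r+1}(X)\le\eta_n\sqrt n\big)=p^{\,n(d-r)+o(n^2)}.
\]
In particular, $\P(\rank X\le r)=p^{\,n(d-r)+o(n^2)}$.
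\end{thm}

\section{Upper Bound}\label{s:upper}

\subsection{Preliminary Lemmas}\label{s:prelim}

Throughout, $m\le n$ is a positive integer. The first two lemmas concern the following class of random vectors.

\begin{defn}\label{d:reg}
Let $\kappa\ge1$. A random vector $a\in\R^m$ is \emph{$\kappa$-regular} if $\E a=0$, $\|a\|\le2\sqrt n$, and
\begin{align}
\log\E\, e^{\ip{u,a}}&\le\kappa\|u\|^2/2,\label{e:R1}\\
\log\E\, e^{a^\T Qa-\tr(\Sigma_aQ)}&\le8\kappa^2\|Q\|^2\label{e:R2}
\end{align}
for all $u\in\R^m$ and all symmetric $Q$ with $\|Q\|_{\op}\le1/(8\kappa)$.
\end{defn}

Note that \eqref{e:R1} implies $\|\Sigma_a\|_{\op}\le\kappa$, and hence $\|\Sigma_a\|\le\kappa\sqrt n$. Regularity can always be achieved at small entropy cost, as shown in Section \ref{s:reg}.

\begin{lem}\label{l:reg}
Let $\kappa\ge1$, and let $\alpha$ be a finitely supported probability measure on $[-1,1]^m$. There is a probability measure $\nu$ with $D(\nu\|\alpha)\le n/\kappa$ such that, for $x\sim\nu$, the vector $x-\m_\nu$ is $\kappa$-regular.
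\end{lem}

The second lemma is the Gaussian approximation. It is proved in Sections \ref{s:gauss1} and \ref{s:gauss2}.

\begin{lem}\label{l:clt}
Fix $\kappa,L\ge1$ and $v_0>0$. Let $a,b\in\R^m$ be independent and $\kappa$-regular, and let $(a',b')$ be an independent copy of $(a,b)$. Let $M$ be an $m\times m$ matrix with $\|M\|_{\op}\le L/\sqrt n$ and
\[
v:=\tr(\Sigma_aM\Sigma_bM^\T)\ge v_0 .
\]
Then the Kolmogorov distance from each of
\[
\frac{a^\T Mb}{\sqrt v}\qquad\text{and}\qquad\frac{(a-a')^\T M(b-b')}{2\sqrt v}
\]
to the standard normal law tends to zero as $n\to\infty$, uniformly in $m$, $a$, $b$ and $M$.
\end{lem}

The third lemma is a stable form of Odlyzko's observation \cite{Odl} that an $N$-dimensional subspace contains at most $2^N$ sign vectors. Its proof is in Section \ref{s:ent}. We write $\mu^m$ for the product measure on $\A^m$.

\begin{lem}\label{l:ent}
For every $\eps>0$ there is $\tau\in(0,1)$, depending only on $\eps$ and $\mu$, with the following property. If $\nu$ is a probability measure on $\A^m$ and exactly $N$ eigenvalues of $\Sigma_\nu$ are at least $\tau$, then
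\[
D(\nu\|\mu^m)\ge\ell(m-N)-\eps m .
\]
\end{lem}

Given $\eta>0$, put $\lambda=\eta^2n$. For a square matrix $B$, define
\begin{equation}\label{e:M}
M_B=(\lambda+B^\T B)^{-1}B^\T,\qquad q_B(x)=x^\T(\lambda+B^\T B)^{-1}x .
\end{equation}
Since $s/(s^2+\lambda)\le1/(2\sqrt\lambda)$, we have $\|M_B\|_{\op}\le1/(2\eta\sqrt n)$. The last lemma, proved in Section \ref{s:core}, finds a submatrix that predicts most of the other entries.

\begin{lem}\label{l:core}
Let $\eps\in(0,1)$, $\eta>0$ and $R\ge1$. Let $X$ be a real $n\times d$ matrix with $r+\lceil\eps n\rceil\le d\le n$ and $s_{r+1}(X)\le\eta\sqrt n$, where $r\ge1$. There exist $m\in[r,r+\eps n]$ and sets $I,J$ of size $m$ with the following property. Put $B=X_{IJ}$, $x_i=(X_{ij})_{j\in J}$ and $y_j=(X_{ij})_{i\in I}$. Then all but at most $2\cdot8^{1/\eps}n^2/R$ of the pairs $(i,j)\in I^c\times J^c$ satisfy
\begin{equation}\label{e:good}
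q_B(x_i)\le R,\qquad q_{B^\T}(y_j)\le R,\qquad|X_{ij}-x_i^\T M_By_j|\le R\eta .
\end{equation}
\end{lem}

\subsection{Proof of the Upper Bound}

In this subsection, $C$ denotes a constant depending only on $\mu$. For $B\in\A^{m\times m}$, define the set of compatible pairs
\[
\Gamma=\big\{(x,y)\in\A^m\times\A^m:\ q_B(x)\le R,\ q_{B^\T}(y)\le R,\ \dist(x^\T M_By,\A)\le R\eta\big\}.
\]
We first show that a product measure which charges $\Gamma$ must be far from $\mu^m\otimes\mu^m$.

\begin{lem}\label{l:rect}
Fix $\eps,\delta\in(0,1)$ and $R\ge1$. For every sufficiently small $\eta>0$, the following holds for all large $n$, all $m\le n$ and all $B\in\A^{m\times m}$. If $\alpha\le e^{t_1}\mu^m$ and $\beta\le e^{t_2}\mu^m$ are probability measures with $(\alpha\otimes\beta)(\Gamma)\ge\delta$, then
\[
t_1+t_2\ge\ell m-\eps n .
\]
\end{lem}

\begin{proof}
Let $\eps_1=\eps/(10+10\ell)$, $\kappa=1/\eps_1$ and $K=\eps_1^{-1/2}$. Take $\tau$ from Lemma \ref{l:ent}, applied with $\eps_1$. Choose $v_0>0$, and then $\eta$, so small that
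\begin{equation}\label{e:choice}
\frac{8K^2v_0}{\tau^2}\le\eps_1,\qquad
\frac{16K^2R\eta^2}{\tau}\le\eps_1,\qquad
\frac{8|\A|^4R\eta}{\sqrt{8\pi v_0}}\le\frac12\Big(\frac\delta4\Big)^4 .
\end{equation}
Write $M=M_B$.

\emph{Step 1: Passing to regular measures.}
The set $A_1$ of all $x$ with $\beta(\{y:(x,y)\in\Gamma\})\ge\delta/2$ has $\alpha(A_1)\ge\delta/2$. Apply Lemma \ref{l:reg} to $\alpha(\cdot\mid A_1)$, and call the result $\nu_1$. It is supported in $A_1$, so $(\nu_1\otimes\beta)(\Gamma)\ge\delta/2$. Therefore the set $A_2$ of all $y$ with $\nu_1(\{x:(x,y)\in\Gamma\})\ge\delta/4$ has $\beta(A_2)\ge\delta/4$. Apply Lemma \ref{l:reg} to $\beta(\cdot\mid A_2)$ to obtain $\nu_2$. Then $(\nu_1\otimes\nu_2)(\Gamma)\ge\delta/4$, we have $q_B\le R$ on the support of $\nu_1$, and
\begin{equation}\label{e:cost}
D(\nu_1\|\mu^m)+D(\nu_2\|\mu^m)\le t_1+t_2+2\eps_1n+\log(8/\delta^2).
\end{equation}
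Write $\Sigma_i=\Sigma_{\nu_i}$ and $v=\tr(\Sigma_1M\Sigma_2M^\T)$.

\emph{Step 2: The variance $v$ is small.}
Let $x,x'\sim\nu_1$ and $y,y'\sim\nu_2$ be independent. By two applications of the Cauchy--Schwarz inequality, with probability at least $(\delta/4)^4$ all four pairs in $\{x,x'\}\times\{y,y'\}$ belong to $\Gamma$. On that event, $(x-x')^\T M(y-y')$ lies in a fixed union of at most $|\A|^4$ intervals of length $8R\eta$. If $v\ge v_0$, then Lemma \ref{l:clt} bounds the probability of this by
\[
\frac{8|\A|^4R\eta}{\sqrt{8\pi v_0}}+o(1).
\]
This contradicts \eqref{e:choice} for large $n$. Hence $v<v_0$.

\emph{Step 3: Counting dimensions.}
Let $P_i$ be the spectral projection of $\Sigma_i$ onto $[\tau,\infty)$, and let $N_i$ be its rank. Since $\Sigma_i\succeq\tau P_i$, we have $\|P_1MP_2\|^2\le v_0/\tau^2$.

Let $B=\sum_{l=1}^ms_lu_lw_l^\T$ be a singular value decomposition, so that $M=\sum_ls_l(s_l^2+\lambda)^{-1}w_lu_l^\T$. Put
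\[
M'=n^{-1/2}\sum_{l:\,s_l^2\le\lambda}w_lu_l^\T,\qquad\Pi=\sum_{l:\,s_l^2\le\lambda}w_lw_l^\T .
\]
We have $\Pi\preceq2\lambda(\lambda+B^\T B)^{-1}$, and so $\tr(\Sigma_1\Pi)\le\E\,x^\T\Pi x\le2\lambda R$. Consequently
\[
\|P_1M'P_2\|^2\le\frac{\tr(P_1\Pi)}{n}\le\frac{2R\eta^2}{\tau}.
\]
Because $\sum_ls_l^2\le n^2$, at most $n/K^2$ of the $s_l$ exceed $K\sqrt n$. For every other $l$, the corresponding singular value of $M+M'$ is at least $1/(2K\sqrt n)$. The matrix $P_1(M+M')P_2$ differs from $M+M'$ by a matrix of rank at most $2m-N_1-N_2$. It therefore has at least $N_1+N_2-m-n/K^2$ singular values of size at least $1/(2K\sqrt n)$. Comparing with its Euclidean norm and using \eqref{e:choice}, we get
\[
N_1+N_2\le m+\frac n{K^2}+8K^2n\Big(\frac{v_0}{\tau^2}+\frac{2R\eta^2}{\tau}\Big)\le m+3\eps_1n .
\]
By Lemma \ref{l:ent}, the left side of \eqref{e:cost} is now at least $\ell m-(3\ell+2)\eps_1n$. The claim follows for large $n$.
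\end{proof}

Next we pass from one pair to an array of pairs. The decoupling in the first step below is the pinning argument of \cite{Mon,RT}.

\begin{lem}\label{l:array}
Fix $\eps\in(0,1/2)$ and $R\ge1$. For every sufficiently small $\eta>0$, the following holds for all large $n$, all $m\le n$, all $B\in\A^{m\times m}$ and all $\lceil\eps n\rceil\le k_2\le k_1\le n$. Let $x_1,\dots,x_{k_1},y_1,\dots,y_{k_2}$ be independent with law $\mu^m$. Let $\mathcal E$ be the event that $(x_i,y_j)\notin\Gamma$ for at most $\eps^3n^2$ pairs $(i,j)$. Then
\[
\P(\mathcal E)\le\exp(-\ell k_2m+C\eps n^2).
\]
\end{lem}

\begin{proof}
We may assume $\P(\mathcal E)>0$. Let $\P^*=\P(\cdot\mid\mathcal E)$, so that $D(\P^*\|\P)=-\log\P(\mathcal E)$. The measure $\P^*$ is invariant under separate permutations of the $x_i$ and of the $y_j$. All information quantities below refer to $\P^*$.

\emph{Step 1: Decoupling one row from one column.}
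Let $t=\lceil\eps n\rceil$, and let $\F_{ij}$ be generated by $x_1,\dots,x_i,y_1,\dots,y_j$. The chain rule gives
\[
\sum_{i,j=0}^{t-1}\mathrm I(x_{i+1};y_{j+1}\mid\F_{ij})=\mathrm I(x_1,\dots,x_t;y_1,\dots,y_t)\le tm\log|\A| .
\]
Fix $i,j<t$ for which the summand is at most $\eps^{-1}\log|\A|$. Write $\F=\F_{ij}$, $x=x_{i+1}$ and $y=y_{j+1}$. Let $\pi$ be the conditional law of $(x,y)$ given $\F$, and let $\alpha,\beta$ be its marginals. Thus
\begin{equation}\label{e:mi}
\E^*D(\pi\|\alpha\otimes\beta)\le\eps^{-1}\log|\A| .
\end{equation}
Now expand $D(\P^*\|\P)$ by the chain rule, revealing the variables that generate $\F$ first. By convexity, further conditioning can only increase an expected relative entropy with respect to $\mu^m$. Together with the permutation invariance, this yields
\begin{equation}\label{e:chain}
-\log\P(\mathcal E)\ge(k_2-t)\,\E^*\big[D(\alpha\|\mu^m)+D(\beta\|\mu^m)\big].
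\end{equation}

\emph{Step 2: Applying Lemma \ref{l:rect}.}
Define
\[
f(x)=\max\Big\{0,\log\frac{\alpha(x)}{\mu^m(x)}\Big\},\qquad g(y)=\max\Big\{0,\log\frac{\beta(y)}{\mu^m(y)}\Big\}.
\]
The set where $\log(\alpha/\mu^m)<-u$ has $\alpha$-measure at most $e^{-u}$. Hence $D(\alpha\|\mu^m)\ge\int f\,d\alpha-1$, and likewise for $\beta$.

Choose $\delta>0$ so small that $\delta'=(1+\ell/\eps)^2\delta$ is less than one and
\[
\frac{\eps^{-1}\log|\A|+\log2}{\log(1/\delta')}\le\eps .
\]
Take $\eta$ small enough for Lemma \ref{l:rect} with parameters $\eps,\delta,R$. Consider the $\F$-measurable set
\[
S=\{(x,y)\in\Gamma:f(x)+g(y)\le\ell m-4\eps n\}.
\]
Partition $\A^m\times\A^m$ into rectangles $A_1\times A_2$ according to the values of $\lfloor f/(\eps n)\rfloor$ and $\lfloor g/(\eps n)\rfloor$. At most $(1+\ell/\eps)^2$ of them meet $S$.

Suppose that one of these has $(\alpha\otimes\beta)(\Gamma\cap(A_1\times A_2))\ge\delta$. Then $\alpha(A_1)\ge\delta$ and $\beta(A_2)\ge\delta$. The measures $\alpha(\cdot\mid A_1)$ and $\beta(\cdot\mid A_2)$ therefore satisfy the hypotheses of Lemma \ref{l:rect} with
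\[
t_1+t_2\le\ell m-2\eps n+2\log(1/\delta).
\]
This is impossible for large $n$. Hence $(\alpha\otimes\beta)(S)\le\delta'$. By \eqref{e:entineq} and \eqref{e:mi}, it follows that $\P^*((x,y)\in S)\le\eps$.

By permutation invariance, we also have $\P^*((x,y)\notin\Gamma)\le\eps^3n^2/(k_1k_2)\le\eps$. So $f(x)+g(y)>\ell m-4\eps n$ with $\P^*$-probability at least $1-2\eps$. Since $f,g\ge0$, we conclude that
\[
\E^*\big[D(\alpha\|\mu^m)+D(\beta\|\mu^m)\big]\ge(1-2\eps)(\ell m-4\eps n)-2\ge\ell m-C\eps n .
\]
Inserting this into \eqref{e:chain} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
It suffices to prove the bound with $C\eps$ in place of $\eps$, for $\eps<1/2$. We may assume $d-r>3\eps n$, since otherwise that bound is trivial. Put $R=2\cdot8^{1/\eps}/\eps^3$. Take $\eta$ small enough for Lemma \ref{l:array}, and so that $R\eta<h/2$.

If $s_{r+1}(X)\le\eta\sqrt n$, then Lemma \ref{l:core} provides $m\in[r,r+\eps n]$ and $I,J$ such that \eqref{e:good} fails for at most $\eps^3n^2$ pairs. There are at most $n4^n$ choices of $(m,I,J)$. Fix one, and condition on $B=X_{IJ}$. Set $k_1=n-m$ and $k_2=d-m$, so that $k_1\ge k_2\ge\lceil\eps n\rceil$ for large $n$.

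The vectors $x_i$ ($i\notin I$) and $y_j$ ($j\notin J$) are independent with law $\mu^m$, and \eqref{e:good} implies $(x_i,y_j)\in\Gamma$. These vectors must therefore realize the event $\mathcal E$ of Lemma \ref{l:array}.

Condition on them as well. The $k_1k_2$ remaining entries are still independent with law $\mu$. As $R\eta<h/2$, at most one value of each $X_{ij}$ satisfies \eqref{e:good}. The exceptional pairs can be chosen in at most $(e/\eps^3)^{\eps^3n^2}\le e^{C\eps n^2}$ ways. So the remaining entries are admissible with conditional probability at most
\[
e^{C\eps n^2}p^{\,k_1k_2-\eps^3n^2}\le\exp(-\ell k_1k_2+C\eps n^2).
\]
Multiplying by the bound of Lemma \ref{l:array}, each $(m,I,J)$ contributes at most
\[
\exp\big(-\ell k_2(m+k_1)+C\eps n^2\big)=\exp\big(-\ell n(d-m)+C\eps n^2\big).
\]
Since $m\le r+\eps n$, a union bound finishes the proof.
\end{proof}

\section{Lower Bound}\label{s:lower}

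\begin{proof}[Proof of Proposition \ref{p:lower}]
Choose $z\in\A$ with $\mu(\{z\})=p$. With probability $p^{n(d-r+1)}$, every entry in the last $d-r+1$ columns equals $z$. Those columns then span a space of dimension at most one. There are $r-1$ other columns, so $\rank X\le r$.
\end{proof}

\section{Proof of the Main Result}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
For each $\eta>0$ and all large $n$,
\[
\{\rank X\le r\}\subset\{s_{r+1}(X)\le\eta_n\sqrt n\}\subset\{s_{r+1}(X)\le\eta\sqrt n\}.
\]
Apply Propositions \ref{p:lower} and \ref{p:upper}, and let $\eps\to0$. The statement about the rank is the case $\eta_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sign}]
Take $p=1/2$, $d=n$ and $r=n-k$ in Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ldp}]
Theorem \ref{t:sign} gives $n^{-2}\log\P(\rank X\le\rho n)\to-\mathcal I(\rho)$ for $\rho\in(0,1]$. Since $\mathcal I$ is continuous and decreasing, this implies the upper bound for closed sets. Since $\mathcal I$ is strictly decreasing, subtraction gives
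\[
n^{-2}\log\P(\rho'n<\rank X\le\rho n)\to-\mathcal I(\rho)\qquad(0<\rho'<\rho\le1).
\]
Together with the continuity of $\mathcal I$, this implies the lower bound for open sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
Rescale $\A$ into $[-1,1]$, and let $\mu$ be uniform on $\A$. The first claim is Theorem \ref{t:main} for $r<n$, and is trivial for $r=n$.

For the second, let $r'=r+\lceil\eps n/3\rceil$. If $r'\ge n$, then the claimed bound exceeds $|\A|^{n^2}$ for large $n$. Otherwise, $\|X-Y\|\le\eta n$ implies
\[
\frac{\eps n}3\,s_{r'+1}(X)^2\le\sum_{l>r}s_l(X)^2\le\eta^2n^2
\]
by the Eckart--Young theorem. For small $\eta$, the claim follows from Proposition \ref{p:upper}, applied with $r'$ and $\eps/3$.
\end{proof}

\section{Preliminary Lemmas: Upper Bound}\label{s:proofs}

\subsection{Regularization}\label{s:reg}

\begin{proof}[Proof of Lemma \ref{l:reg}]
For a probability measure $\nu$ on the support of $\alpha$, let $\gamma_\nu$ be the Gaussian measure with mean $\m_\nu$ and covariance $\kappa+\Sigma_\nu$. Let $\gamma_0$ be the centered Gaussian measure with covariance $\kappa$ times the identity. Define
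\[
G(\nu)=\frac{\|\m_\nu\|^2}{2\kappa}+D(\gamma_\nu\|\gamma_0)
=\frac{\|\m_\nu\|^2}{\kappa}+\frac12\tr\Big[\frac{\Sigma_\nu}\kappa-\log\Big(1+\frac{\Sigma_\nu}\kappa\Big)\Big].
\]
Since $\|\m_\nu\|^2+\tr\Sigma_\nu\le m$, we have $0\le G\le n/\kappa$. Let $\nu$ maximize the continuous function $G-D(\cdot\|\alpha)$ on the simplex. Comparison with $\alpha$ gives $D(\nu\|\alpha)\le n/\kappa$.

For any quadratic polynomial $\varphi$ and any $\nu'$,
\begin{equation}\label{e:quad}
\int\varphi\,d\gamma_{\nu'}=\int\varphi\,d\nu'+\frac\kappa2\Delta\varphi,
\end{equation}
where the Laplacian $\Delta\varphi$ is a constant. Apply this to the quadratic polynomial
\[
f=\log\frac{d\gamma_\nu}{d\gamma_0}+\frac{\ip{\m_\nu,\cdot}}\kappa .
\]
We obtain
\[
G(\nu')-G(\nu)=\int f\,d(\nu'-\nu)+\Psi(\nu'),\qquad
\Psi(\nu'):=\frac{\|\m_{\nu'}-\m_\nu\|^2}{2\kappa}+D(\gamma_{\nu'}\|\gamma_\nu).
\]
The maximality of $\nu$ now reads
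\[
\Psi(\nu')\le\Big[\int f\,d\nu-D(\nu\|\alpha)\Big]-\Big[\int f\,d\nu'-D(\nu'\|\alpha)\Big].
\]
As $\Psi\ge0$, the measure $\nu$ is the maximizer in \eqref{e:gibbs} for this $f$. The right side therefore equals $D(\nu'\|\nu)$, and we have shown that
\begin{equation}\label{e:stable}
\frac{\|\m_{\nu'}-\m_\nu\|^2}{2\kappa}+D(\gamma_{\nu'}\|\gamma_\nu)\le D(\nu'\|\nu)\qquad\text{for all }\nu'.
\end{equation}

Let $a=x-\m_\nu$ with $x\sim\nu$. Clearly $\E a=0$ and $\|a\|\le2\sqrt n$. By \eqref{e:gibbs} and \eqref{e:stable},
\[
\log\E\, e^{\ip{u,a}}\le\sup_{z\in\R^m}\Big\{\ip{u,z}-\frac{\|z\|^2}{2\kappa}\Big\}=\frac{\kappa\|u\|^2}2 .
\]
This is \eqref{e:R1}. In particular, $S=\kappa+\Sigma_\nu$ satisfies $\|S\|_{\op}\le2\kappa$.

Now let $\varphi(z)=(z-\m_\nu)^\T Q(z-\m_\nu)$, where $Q$ is symmetric and $\|Q\|_{\op}\le1/(8\kappa)$. By \eqref{e:quad}, \eqref{e:stable} and \eqref{e:gibbs}, every $\nu'$ satisfies
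\[
\int\varphi\,d\nu'-D(\nu'\|\nu)\le\int\varphi\,d\gamma_{\nu'}-D(\gamma_{\nu'}\|\gamma_\nu)-\kappa\tr Q\le\log\int e^\varphi d\gamma_\nu-\kappa\tr Q .
\]
The eigenvalues $\omega_l$ of $S^{1/2}QS^{1/2}$ lie in $[-1/4,1/4]$. Hence
\[
\log\int e^\varphi d\gamma_\nu=-\frac12\sum_l\log(1-2\omega_l)\le\sum_l(\omega_l+2\omega_l^2)\le\tr(SQ)+8\kappa^2\|Q\|^2 .
\]
Taking the supremum over $\nu'$ proves \eqref{e:R2}.
\end{proof}

\subsection{Preliminary Lemmas for Gaussian Approximation}\label{s:gauss1}

Let $a$ be $\kappa$-regular with covariance $\Sigma$, and let $g_a$ be a centered Gaussian vector with the same covariance. Define the moment tensors
\[
T_k=\E\,a^{\otimes k},\qquad W_k=\E\,g_a^{\otimes k}.
\]
In this subsection, $C$ depends only on $\kappa$ and on the tensor order. All $o(\cdot)$ terms are uniform in $m\le n$ and in $a$.

If $a'$ is an independent copy of $a$, then \eqref{e:R1} and $\|a'\|^2\le4n$ give
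\begin{equation}\label{e:overlap}
\E\exp\big(t\ip{a,a'}/\sqrt n\big)\le e^{2\kappa t^2},\qquad t\in\R .
\end{equation}
Note that $\|T_k\|^2=\E\ip{a,a'}^k$. By Wick's formula, $W_k=0$ for odd $k$, while for even $k$ it is a sum, over pairings of $\{1,\dots,k\}$, of tensor products of $k/2$ copies of $\Sigma$. Therefore
\begin{equation}\label{e:size}
\|T_k\|+\|W_k\|\le Cn^{k/4}.
\end{equation}
For a tensor $U$ of order $k$, write $U(a)=\ip{U,a^{\otimes k}}$. Since $\E\,U(a)^4=\ip{U^{\otimes4},T_{4k}}$, we deduce that
\begin{equation}\label{e:L4}
(\E\,U(a)^4)^{1/4}\le Cn^{k/4}\|U\| .
\end{equation}

For a nonempty proper subset $S\subset\{1,\dots,k\}$, view $U$ as a matrix whose rows are indexed by the slots in $S$ and whose columns are indexed by the other slots. Let $\|U\|_*$ be the largest operator norm of these matrices. The first lemma says that a tensor with small $\|U\|_*$ contributes nothing on the scale $n^{k/4}$.

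\begin{lem}\label{l:deloc}
Let $k\ge3$ and $\theta\in(0,1]$. If $\|U\|\le1$ and $\|U\|_*\le\theta$, then
\[
\E|U(a)|\le C(\theta^{1/2}+n^{-1/4})\,n^{k/4}.
\]
\end{lem}

\begin{proof}
We reduce the polynomial $U(a)$ to a quadratic form by observing $a$ in noise. Put $j=k-2$. Let $z_1,\dots,z_j$ be standard Gaussian vectors in $\R^m$, independent of each other and of $a$, and set $y_l=n^{-1/4}a+z_l$. Let $Q=U(\cdot,\cdot,y_1,\dots,y_j)$ be the matrix obtained by contracting the last $j$ slots of $U$. Define
\[
Y=a^\T Qa-\tr(\Sigma Q),\qquad\sigma=\|Q\|_{\op}+n^{-1/4}\|Q\| .
\]
By multilinearity,
\[
\E[Y\mid a]=n^{-j/4}\big(U(a)-\ip{U,\Sigma\otimes a^{\otimes j}}\big).
\]
Contracting the first two slots of $U$ with $\Sigma$ gives a tensor of norm at most $\theta\|\Sigma\|\le\theta\kappa\sqrt n$. Thus \eqref{e:L4} yields
\begin{equation}\label{e:reduce}
\E|U(a)|\le n^{j/4}\,\E|Y|+C\theta n^{k/4}.
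\end{equation}
To bound $\E|Y|$, we compare $\P$ with the law $\P_0$ under which $a$ has the same distribution, but $y_1,\dots,y_j$ are independent standard Gaussian vectors, independent of $a$. The density is
\[
\Lambda=\frac{d\P}{d\P_0}=\prod_{l=1}^j\exp\Big(n^{-1/4}\ip{a,y_l}-\tfrac12n^{-1/2}\|a\|^2\Big).
\]

\emph{Step 1: The size of $Y/\sigma$.}
We interpret $Y/\sigma$ as zero when $\sigma=0$. Under $\P_0$, condition on the $y_l$ and apply \eqref{e:R2} to the symmetric parts of $\pm Q/(8\kappa\sigma)$. Since $\|Q\|^2/\sigma^2\le\sqrt n$, we obtain
\[
\E_0\exp\big(|Y|/(8\kappa\sigma)\big)\le2e^{\sqrt n/8}.
\]
Also $\E_0\Lambda^2=\E\exp(j\|a\|^2/\sqrt n)\le e^{4j\sqrt n}$. The Cauchy--Schwarz inequality gives $\E\exp(|Y|/(16\kappa\sigma))\le e^{C\sqrt n}$. Integrating the resulting tail bound shows that
\begin{equation}\label{e:Y}
\E(Y/\sigma)^2\le Cn .
\end{equation}

\emph{Step 2: The size of $\sigma$.}
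The variable $\sigma$ depends only on $(y_1,\dots,y_j)$. The density of their law under $\P$, relative to their law under $\P_0$, is $\bar\Lambda=\E_0[\Lambda\mid y_1,\dots,y_j]$. By \eqref{e:overlap},
\[
\E_0\bar\Lambda^2=\E\exp\big(j\ip{a,a'}/\sqrt n\big)\le C .
\]
Hence $\E\sigma^2\le C(\E_0\sigma^4)^{1/2}$.

We use $\|Q\|_{\op}^4\le\tr(QQ^\T QQ^\T)$. Wick's formula writes the $\P_0$-expectation of this trace as a sum of $3^j$ contractions of four copies of $U$. In each term, the first and second copies are contracted along a set $S$ of slots that contains slot $2$ and does not contain slot $1$. The third and fourth copies are contracted along the same set. Each of these two contractions is a product of two matrices, and has Euclidean norm at most $\|U\|_*\|U\|\le\theta$. The term is the inner product of the two results, after a permutation of indices, so it is at most $\theta^2$. Thus $\E_0\|Q\|_{\op}^4\le3^j\theta^2$. The same expansion, with $\|U\|^2\le1$ as the bound for each contraction, gives $\E_0\|Q\|^4\le3^j$. It follows that
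\begin{equation}\label{e:sigma}
(\E\sigma^2)^{1/2}\le C(\theta^{1/2}+n^{-1/4}).
\end{equation}

By \eqref{e:Y}, \eqref{e:sigma} and the Cauchy--Schwarz inequality, $\E|Y|\le C\sqrt n\,(\theta^{1/2}+n^{-1/4})$. Substituting into \eqref{e:reduce} completes the proof.
\end{proof}

\begin{lem}\label{l:moments}
For every $k\ge1$,
\begin{equation}\label{e:claim}
\sup_{\|U\|\le1}\E\big|U(a)-\ip{U,W_k}\big|=o(n^{k/4}).
\end{equation}
In particular, $\|T_k-W_k\|=o(n^{k/4})$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=1$ and $k=2$, the left side of \eqref{e:claim} is bounded, by \eqref{e:R1} and \eqref{e:R2} respectively.

Let $k\ge3$ and $\|U\|\le1$, and fix $\theta\in(0,1)$. If $\|U\|_*>\theta$, subtract from $U$ the leading singular term of a matrix that attains $\|U\|_*$. This lowers $\|U\|^2$ by more than $\theta^2$. Repeating the step, we reach a decomposition
\[
U=U_0+\sum_{l=1}^Nc_l\,V_l\otimes V_l',\qquad N\le\theta^{-2},\quad|c_l|\le1,\quad\|U_0\|\le1,\quad\|U_0\|_*\le\theta .
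\]
Here $V_l$ and $V_l'$ are unit tensors occupying complementary nonempty sets of slots.

\emph{The remainder.}
Each pairing in $W_k$ is the tensor product of $\Sigma$ with a tensor on the other $k-2\ge1$ slots. Hence $|\ip{U_0,W_k}|\le C\theta n^{k/4}$. With Lemma \ref{l:deloc}, this gives
\[
\E\big|U_0(a)-\ip{U_0,W_k}\big|\le C(\theta^{1/2}+n^{-1/4})\,n^{k/4}.
\]

\emph{The product terms.}
Let $V$ and $V'$ be unit tensors of orders $j$ and $k-j$, where $1\le j<k$. By induction, $n^{-j/4}(V(a)-\ip{V,W_j})$ tends to zero in $L^1$. It is bounded in $L^4$ by \eqref{e:size} and \eqref{e:L4}, so it also tends to zero in $L^2$. The same holds for $V'$. Therefore, uniformly in $V$ and $V'$,
\[
\E\big|V(a)V'(a)-\ip{V,W_j}\ip{V',W_{k-j}}\big|=o(n^{k/4}).
\]
The difference $\ip{V\otimes V',W_k}-\ip{V,W_j}\ip{V',W_{k-j}}$ is the sum over those pairings in which some number $c\ge1$ of pairs join a slot of $V$ to a slot of $V'$. In such a pairing, contract the other $k/2-c$ pairs first. Each multiplies the Euclidean norm by at most $\|\Sigma\|\le\kappa\sqrt n$. The joining pairs then contribute at most $\|\Sigma\|_{\op}^c\le\kappa^c$. So this difference is at most $Cn^{k/4-1/2}$ in absolute value.

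Altogether, the left side of \eqref{e:claim} is at most $(C\theta^{1/2}+\theta^{-2}o(1))\,n^{k/4}$. Let $n\to\infty$ and then $\theta\to0$. The last assertion follows from $\|T_k-W_k\|=\sup_{\|U\|\le1}\E[U(a)-\ip{U,W_k}]$.
\end{proof}

\subsection{Proof of Gaussian Approximation}\label{s:gauss2}

\begin{proof}[Proof of Lemma \ref{l:clt}]
Consider any sequence of admissible data with $n\to\infty$. Since $v_0\le v\le\kappa^2L^2$, we may pass to a subsequence along which $v\to v_\infty>0$.

Let $g_a$ and $g_b$ be independent centered Gaussian vectors with covariances $\Sigma_a$ and $\Sigma_b$. For each $k$,
\[
\E(a^\T Mb)^k=\big\langle\E\,a^{\otimes k},\,M^{\otimes k}\,\E\,b^{\otimes k}\big\rangle,\qquad\|M^{\otimes k}\|_{\op}\le L^kn^{-k/2}.
\]
By \eqref{e:size} and Lemma \ref{l:moments}, this moment differs from $\E(g_a^\T Mg_b)^k$ by $o(1)$.

Let $\sigma_l$ be the singular values of $\Sigma_a^{1/2}M\Sigma_b^{1/2}$. They satisfy $\sum_l\sigma_l^2=v$ and $\max_l\sigma_l\le\kappa L/\sqrt n$. Hence, for every $t\in\R$,
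\[
\E\exp(t\,g_a^\T Mg_b)=\prod_l(1-t^2\sigma_l^2)^{-1/2}\longrightarrow e^{t^2v_\infty/2}.
\]
All moments of $a^\T Mb$ therefore converge to those of the centered normal law with variance $v_\infty$. That law is determined by its moments and has a continuous distribution function, so the convergence also holds in Kolmogorov distance.

For the second variable, expand $\E(a-a')^{\otimes k}$ as a signed sum of $2^k$ products $T_j\otimes T_{k-j}$, with permuted slots. By \eqref{e:size} and Lemma \ref{l:moments}, it is within $o(n^{k/4})$ of the $k$th moment tensor of a centered Gaussian vector with covariance $2\Sigma_a$. The same holds for $b-b'$. The preceding argument then applies, with $4v$ in place of $v$.
\end{proof}

\subsection{Entropy and Covariance}\label{s:ent}

\begin{proof}[Proof of Lemma \ref{l:ent}]
Let $x=(x_1,\dots,x_m)\sim\nu$, and let $\rho,\tau\in(0,1)$ be chosen later. Let $\pi_i$ be the minimum of $w^\T(\Sigma_\nu+\tau)w$ over all $w$ with $w_i=1$ and $w_j=0$ for $j>i$. These are the Cholesky pivots of $\Sigma_\nu+\tau$, and each is at least $\tau$. Since $\tr(\Sigma_\nu+\tau)\le2m$,
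\[
\prod_{i=1}^m\pi_i=\det(\Sigma_\nu+\tau)\le(2\tau)^{m-N}e^{2m}.
\]
Let $N'$ be the number of $i$ with $\pi_i>\rho$. The product is at least $\rho^m\tau^{m-N'}$, so
\begin{equation}\label{e:pivots}
N'\le N+m\,\frac{\log(2e^2/\rho)}{\log(1/\tau)} .
\end{equation}

If $\pi_i\le\rho$, then some affine function of $x_1,\dots,x_{i-1}$ predicts $x_i$ with mean square error at most $\rho$. Rounding it to the nearest point of $\A$ recovers $x_i$ except with probability at most $4\rho/h^2$. By Fano's inequality, we may fix $\rho$ so small that $H(x_i\mid x_1,\dots,x_{i-1})\le\eps/2$ for every such $i$.

In the chain rule for $D(\nu\|\mu^m)$, the $i$th term is nonnegative and equals
\[
\E\log\frac1{\mu(\{x_i\})}-H(x_i\mid x_1,\dots,x_{i-1}).
\]
The expectation here is at least $\ell$. Thus $D(\nu\|\mu^m)\ge\ell(m-N')-\eps m/2$. By \eqref{e:pivots}, the lemma follows for small $\tau$.
\end{proof}

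\subsection{Choice of the Submatrix}\label{s:core}

\begin{proof}[Proof of Lemma \ref{l:core}]
For $|I|=|J|$, set
\[
w(I,J)=\det\big(1+\lambda^{-1}X_{IJ}^\T X_{IJ}\big),\qquad Z_m=\sum_{|I|=|J|=m}w(I,J).
\]

\emph{Step 1: Choosing $m$.}
Let $E_j$ be the $j$th elementary symmetric polynomial in the numbers $s_l(X)^2/\lambda$. By the Cauchy--Binet formula, $E_j$ is $\lambda^{-j}$ times the sum of the squares of the $j\times j$ minors of $X$. The same formula for $X_{IJ}$ gives
\[
Z_m=\sum_{j=0}^m\binom{n-j}{m-j}\binom{d-j}{m-j}E_j .
\]
Put $P=\prod_{l\le r}(1+s_l(X)^2/\lambda)$. Then $Z_r\ge\sum_{j\le r}E_j\ge P$. Since $s_l(X)^2\le\lambda$ for $l>r$, we also have, for every $m\le d$,
\[
Z_m\le4^n\prod_{l\le d}\big(1+s_l(X)^2/\lambda\big)\le8^nP .
\]
In particular $Z_{r+\lceil\eps n\rceil}\le8^nZ_r$. So there is $m$ with $r\le m<r+\lceil\eps n\rceil$ and $Z_{m+1}\le8^{1/\eps}Z_m$.

\emph{Step 2: Choosing $I$ and $J$.}
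For $|I|=|J|=m$, $B=X_{IJ}$, $i\notin I$ and $j\notin J$, define
\[
e_{ij}=X_{ij}-x_i^\T M_By_j,\qquad\Delta_{ij}=\lambda\big(1+q_B(x_i)\big)\big(1+q_{B^\T}(y_j)\big)+e_{ij}^2 .
\]
Let $I'=I\cup\{i\}$ and $J'=J\cup\{j\}$. Lemma \ref{l:border} states that
\[
w(I',J')=w(I,J)\,\frac{\Delta_{ij}}\lambda,\qquad\big(M_{X_{I'J'}}\big)_{ji}=\frac{e_{ij}}{\Delta_{ij}} .
\]
We sum over $(I,J,i,j)$ and group the terms by $(I',J')$. This gives
\begin{align*}
\sum_{I,J}w(I,J)\sum_{i,j}\frac{\Delta_{ij}}\lambda&=(m+1)^2Z_{m+1},\\
\sum_{I,J}w(I,J)\sum_{i,j}\frac{e_{ij}^2}{\Delta_{ij}}&=\sum_{I',J'}w(I',J')\,\lambda\,\|M_{X_{I'J'}}\|^2\le\frac{m+1}4\,Z_{m+1},
\end{align*}
where we used $\|M_{X_{I'J'}}\|_{\op}\le1/(2\sqrt\lambda)$. As $m+1\le n$, some choice of $(I,J)$ satisfies
\[
\sum_{i\notin I,\,j\notin J}\Big(\frac{\Delta_{ij}}\lambda+\frac{4ne_{ij}^2}{\Delta_{ij}}\Big)\le2\cdot8^{1/\eps}n^2 .
\]
At most $2\cdot8^{1/\eps}n^2/R$ of the summands exceed $R$. For every other pair, $\Delta_{ij}\le R\lambda$, which gives the first two bounds in \eqref{e:good}. For these pairs we also have $e_{ij}^2\le R\Delta_{ij}/(4n)\le R^2\eta^2/4$, which gives the third.
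\end{proof}

\appendix

\section{Properties of Regularized Determinants}\label{s:app}

\begin{lem}\label{l:border}
Let $\lambda>0$, let $B$ be an $m\times m$ matrix, and let
\[
\widehat B=\begin{pmatrix}B&y\\x^\T&z\end{pmatrix},\qquad x,y\in\R^m,\quad z\in\R .
\]
With the notation \eqref{e:M}, put $e=z-x^\T M_By$ and $\Delta=\lambda(1+q_B(x))(1+q_{B^\T}(y))+e^2$. Then
\[
\det(\lambda+\widehat B^\T\widehat B)=\Delta\det(\lambda+B^\T B),\qquad(M_{\widehat B})_{m+1,m+1}=\frac e\Delta .
\]
\end{lem}

\begin{proof}
Define
\[
\mathcal H(B)=\begin{pmatrix}\sqrt\lambda&B\\-B^\T&\sqrt\lambda\end{pmatrix}.
\]
Its determinant is $\det(\lambda+B^\T B)$, and direct multiplication shows that
\[
\mathcal H(B)^{-1}=\begin{pmatrix}\sqrt\lambda\,(\lambda+BB^\T)^{-1}&-M_B^\T\\M_B&\sqrt\lambda\,(\lambda+B^\T B)^{-1}\end{pmatrix}.
\]
The matrix $\mathcal H(\widehat B)$ contains $\mathcal H(B)$ as a principal submatrix. Its two additional indices correspond to the new row and the new column of $\widehat B$. In that order, the Schur complement of $\mathcal H(B)$ is
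\[
S=\begin{pmatrix}\sqrt\lambda\,(1+q_B(x))&e\\-e&\sqrt\lambda\,(1+q_{B^\T}(y))\end{pmatrix}.
\]
Since $\det S=\Delta$, the first identity follows. The inverse of $S$ is the block of $\mathcal H(\widehat B)^{-1}$ on the two additional indices. Its lower left entry is $e/\Delta$, and this is the second identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVW} J. Bourgain, V. Vu and P. M. Wood, \emph{On the singularity probability of discrete random matrices}, J. Funct. Anal. \textbf{258} (2010).

\bibitem{CD} F. Comets and A. Dembo, \emph{Ordered overlaps in disordered mean-field models}, Probab. Theory Related Fields \textbf{121} (2001).

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DS} A. De and R. A. Servedio, \emph{Efficient deterministic approximate counting for low-degree polynomial threshold functions}, Proc. STOC, 2014.

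\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala and G. Wang, \emph{Matrix approximation and projective clustering via volume sampling}, Theory Comput. \textbf{2} (2006).

\bibitem{Eld} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, Probab. Theory Related Fields \textbf{176} (2020).

\bibitem{HKSS} Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney, \emph{On random matrices with large corank}, arXiv preprint, 2025.

\bibitem{JSS1} V. Jain, A. Sah and M. Sawhney, \emph{Singularity of discrete random matrices}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem{JSS2} V. Jain, A. Sah and M. Sawhney, \emph{Rank deficiency of random matrices}, Electron. Commun. Probab. \textbf{27} (2022).

\bibitem{JLV} H. Jiang, Y. T. Lee and S. Vempala, \emph{A generalized central limit conjecture for convex bodies}, Geometric Aspects of Functional Analysis, Springer, 2020.

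\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{Kom} J. Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. \textbf{2} (1967).

\bibitem{KW} A. Kupavskii and S. Weltge, \emph{Binary scalar products}, J. Combin. Theory Ser. B \textbf{156} (2022).

\bibitem{LRX} P. Lopatto, K. Ramanan and X. Xie, \emph{Quenched large deviation principles for random projections of $\ell_p^n$ balls}, arXiv preprint, 2023.

\bibitem{Mon} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008).

\bibitem{Odl} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988).

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA, 2012.

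\bibitem{RY} A. Rao and A. Yehudayoff, \emph{Anticoncentration and the exact gap-Hamming problem}, SIAM J. Discrete Math. \textbf{36} (2022).

\bibitem{Rud} M. Rudelson, \emph{A large deviation inequality for the rank of a random matrix}, Ann. Probab. \textbf{52} (2024).

\bibitem{TV} T. Tao and V. Vu, \emph{On the singularity probability of random Bernoulli matrices}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem{Tik} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. \textbf{191} (2020).

\bibitem{ZO} N. L. Zamarashkin and A. I. Osinsky, \emph{On the existence of a nearly optimal skeleton approximation of a matrix in the Frobenius norm}, Dokl. Math. \textbf{97} (2018).

\end{thebibliography}

\end{document}
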